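# Stable stripelike coreless textures and exact skyrmion crystals in the square-lattice Heisenberg antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stripelike coreless textures of the classical two-dimensional Heisenberg antiferromagnet without a continuum approximation. At zero field a stripe with twist $q$ and unit topological charge per turn is given in closed form. It is stable if and only if $\tan^4q\le 1-J_\perp^2/J_z^2$. For $1<J_z/J_\perp<3/2$, stable stripes exist at every field below the spin-flop field. In contrast, all stripes whose polar angle sweeps $2\pi$ are unstable. We also obtain closed-form textures at nonzero field, and exact doubly incommensurate skyrmion crystals for any anisotropic exchange.

## I. Introduction

A two-dimensional (2D) antiferromagnet can carry topological charge without a vortex core. Sinitsyn, Bostrem and Ovchinnikov [1] described textures of this kind in which the azimuth of the spins winds along a stripe while the polar angle forms a kink across it. They integrated long-wave equations numerically and classified the solutions as collinear, spin-flop, spin-flip and instanton-like. All of these are $2\pi$ kinks with singular boundaries. No analytical solution was found at nonzero field. Stability was argued from the conservation of momentum, but the second variation of the energy was not examined.

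Twisted domain walls are known in continuum theories, where their winding number equals their skyrmion charge [2–4]. On a lattice this charge is not conserved, so topology does not guarantee stability. The known exact lattice textures include Gochev's untwisted wall [5] and the elliptic structures of the anisotropic chain [6–8]. Their extensions to higher dimensions are treated in Refs. [9,10]. The spins in those extensions follow a curve on the sphere and carry no skyrmion charge. Walls of antiferromagnetic chains in a field were studied in Ref. [11].

Here we solve the existence and stability problems for stripes on the lattice itself. We find the exact critical twist at zero field and prove that stable stripes persist up to the spin-flop transition. These stripes are $\pi$ kinks with no singular boundaries, whereas every $2\pi$ kink is unstable. The zero-field stripe is also a limit of a family of skyrmion crystals. To our knowledge, these are the first closed-form skyrmion crystals of a nearest-neighbor lattice Heisenberg model.

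Section II introduces the lattice equations and the stability criterion. Sections II.A and II.B treat the collinear antiferromagnetic texture without and with a field, Sec. II.C the $2\pi$ textures, and Sec. II.D the crystals. The longer proofs are in the Appendices.

## II. Model

We take the Hamiltonian of Ref. [1] for classical spins of length $S$ on the square lattice,

$$
H=\sum_{\langle rr'\rangle}\left[J_\perp(S^x_rS^x_{r'}+S^y_rS^y_{r'})+J_zS^z_rS^z_{r'}\right]-h\sum_rS^z_r ,\tag{1}
$$

with $J_\perp,J_z>0$ and $h\ge0$. Set

$$
\Delta=J_z/J_\perp,\qquad b=h/(4J_\perp S),\qquad D=\sqrt{\Delta^2-b^2}.
$$

The spin-flop field $h_{c1}=4S\sqrt{J_z^2-J_\perp^2}$ corresponds to $D=1$.

We label sites by $m=x+y$ and $l=x-y$, so that the neighbors of $(m,l)$ are $(m\pm1,l\pm1)$. A *row* is a diagonal of fixed $m$. For the staggered vector $\mathbf n=(-1)^m\mathbf S/S$, a stripe has the form

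$$
\mathbf n=(s_m\cos ql,\ s_m\sin ql,\ z_m),\qquad s_m=\sin\theta_m,\quad z_m=\cos\theta_m ,\tag{2}
$$

where $0<q<\pi/2$. We write $c=\cos q$ and $t=\tan q$. In sums over $m$, a prime denotes the value in row $m+1$.

Measured from the Néel state, the energy per site of a row is $2J_\perp S^2\mathcal E$, where

$$
\mathcal E=\sum_m w_m,\qquad w_m=\Delta(1-zz')-c\,ss'-(-1)^mb\,(z-z').\tag{3}
$$

A configuration is static when each spin is collinear with its local field. For (2) this means that, for some numbers $\lambda_m$,

$$
s_{m+1}+s_{m-1}=\lambda_ms_m,\qquad \Delta(z_{m+1}+z_{m-1})+2(-1)^mb=c\lambda_mz_m .\tag{4}
$$

These are exactly the conditions $\partial\mathcal E/\partial\theta_m=0$.

We call a profile a *wall* if $z_m\to\pm1$ as $m\to\pm\infty$. Its energy is controlled by the inequality

$$
\Delta(1-zz')+\mu(z-z')\ \ge\ \sqrt{\Delta^2-\mu^2}\,|ss'|,\qquad|\mu|\le\Delta .\tag{5}
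$$

To see this, put $U=(1-z)(1+z')/2$ and $V=(1+z)(1-z')/2$. The left side equals $(\Delta-\mu)U+(\Delta+\mu)V$, and $|ss'|=2\sqrt{UV}$.

A static texture is called *stable* if the second variation of $H$ is nonnegative for every perturbation of finitely many spins. The perturbations need not have the stripe form. Let $f_m,g_m$ be the polar and azimuthal amplitudes of a perturbation with wave number $p$ along the stripe. Appendix A shows that stability is equivalent to $F_p\ge0$ for all $|p|\le\pi/2$, where

$$
\begin{aligned}
F_p&=T_p+2t\sin p\;X(f,g),\\
T_p&=\sum_m\left[\lambda(f^2+g^2)-2\cos p\,(Aff'+gg')\right],\\
X(f,g)&=\sum_mz_mf_m(g_{m+1}+g_{m-1}),
\end{aligned}\tag{6}
$$

and $A=zz'+(\Delta/c)ss'$.

At $p=0$ the form splits as $T_0=Q_\theta(f)+Q_\varphi(g)$. Here $cQ_\theta$ is the Hessian of $\mathcal E$. By (4), any finitely supported sequence $\chi$ satisfies

$$
Q_\varphi(s\chi)=\sum_m ss'(\chi-\chi')^2 .\tag{7}
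$$

### A. Collinear antiferromagnetic texture

**Theorem 1.** *Let $h=0$ and $c<\Delta$, and define $\kappa>0$ by $\cosh\kappa=\Delta/c$. For every $u_0$, the profile*

$$
z_m=\tanh(\kappa m+u_0),\qquad s_m=\operatorname{sech}(\kappa m+u_0)\tag{8}
$$

*solves (4) and minimizes $\mathcal E$ among walls, with $\mathcal E=2\sqrt{\Delta^2-c^2}$. The stripe is stable if and only if*

$$
\tan^4q\le1-J_\perp^2/J_z^2 .\tag{9}
$$

*Proof.* With $u=\kappa m+u_0$, we have $z_m/s_m=\sinh u$ and

$$
\frac{z_{m+1}+z_{m-1}}{s_{m+1}+s_{m-1}}=\frac{\sinh u}{\cosh\kappa}.
$$

This gives (4). The profile also satisfies

$$
1-zz'=ss'\cosh\kappa,\qquad z'-z=ss'\sinh\kappa .\tag{10}
$$

Taking $\mu=\sqrt{\Delta^2-c^2}$ in (5) gives $w_m\ge\mu(z'-z)$ for every profile, and (10) gives equality for (8). Summation proves minimality.

Appendix B shows that the stripe is stable exactly when $t\le\tanh\kappa$. Since $\tanh^2\kappa=1-c^2/\Delta^2$ and $c^{-2}=1+t^2$, this is (9). ∎

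The profile (8) is Gochev's wall [5] with $J_\perp$ replaced by $J_\perp\cos q$. The new content of the theorem is the sharp stability criterion in two dimensions.

With $m$ and $l$ interpolated continuously, one turn of the azimuth covers the sphere once. The energy per turn is

$$
E_{\rm turn}=\frac{4\pi S^2}{q}\sqrt{J_z^2-J_\perp^2\cos^2q}.
$$

For isotropic exchange it tends to the Belavin–Polyakov value $4\pi J_\perp S^2$ [12] as $q\to0$. However, (9) shows that stability requires easy-axis anisotropy. A weak anisotropy is enough, since the critical twist scales as $(\Delta^2-1)^{1/4}$.

### B. Collinear texture in a magnetic field

The field acts with opposite signs on adjacent rows, so (8) is no longer a solution. We select the profile by minimizing the energy.

**Theorem 2.** *Let $0\le b<\Delta$.*

*(i) If $c<D$, then $\mathcal E$ attains its minimum among walls at a profile with $s_m\ge0$. If also*

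$$
2(2b-c)(\Delta-b)<c^2,\tag{11}
$$

*every such minimizer has $s_m>0$ in all rows. If $c>D$, Eq. (4) has no wall solution with all $s_m>0$.*

*(ii) Let $h<h_{c1}$, and let (11) hold at $c=1$. There is a $q_0>0$ such that, for $0<q<q_0$, every minimizer in (i) gives a stable stripe. For $h>h_{c1}$, no stripe on the Néel background is stable.*

Part (i) is proved in Appendix C and part (ii) in Appendix D.

Condition (11) excludes an atomically sharp Ising wall, which carries no twist. Its left side is at most $(\Delta-c/2)^2$. Thus, for $1<J_z/J_\perp<3/2$, stable twisted stripes exist throughout the Néel phase $0\le h<h_{c1}$.

The existence boundary is

$$
J_\perp^2\cos^2q=J_z^2-(h/4S)^2 .\tag{12}
$$

Its expansion to order $q^2$ is the critical line of Ref. [1], whose wave number is our $\sqrt2\,q$.

Stability also holds beyond the quadratic approximation. If $Nq$ is a multiple of $\pi$, the stripe closes without singularities on the cylinder $l\equiv l+2N$.

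**Corollary.** *On each such cylinder, the stripes of Theorem 1 with strict inequality in (9), and the stable stripes constructed in Theorem 2(ii), are local minima of the full energy (1).*

The proof is in Appendix E.

### C. Spin-flop, spin-flip and other $2\pi$ textures

In all four classes of Ref. [1], $\sin\theta$ takes both signs. A nodal argument of Sturm type decides the stability of their lattice counterparts.

**Theorem 3.** *For any anisotropy, field and background, a solution of (4) in which $s_m$ takes both signs is unstable.*

*Proof.* Let $\chi_m=\max(0,1-|m|/L)$. By (7), $Q_\varphi(s\chi)\le2/L$. Therefore

$$
Q_\varphi(|s|\chi)\le\frac2L-4\sum_{ss'<0}|ss'|\chi\chi' .
$$

If some bond has $ss'<0$, this is negative for large $L$.

Otherwise there is a row $j$ with $s_j=0$ and $s_{j+1}=-s_{j-1}\ne0$, since two consecutive zeros would force $s\equiv0$. Add a number $y$ to the $j$th entry of $|s|\chi$. As $L\to\infty$, the form tends to a value at most $\lambda_jy^2-4y|s_{j+1}|$. This is negative for small $y>0$. ∎

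The same proof applies to stripes along a lattice axis, for which $Q_\varphi$ has the same form.

The negative mode is azimuthal and leaves every $S^z$ unchanged to first order. The momentum term $-vP_x$ of Ref. [1] only shifts $h$ for perturbations that are uniform along the stripe, and the proof holds for every $h$. Motion therefore does not make a $2\pi$ stripe a constrained energy minimum.

Some of these textures have a closed form at nonzero field. Let $\operatorname{am}$ be the Jacobi amplitude of modulus $k$. Put $d_1=\operatorname{dn}\eta$, $d_2=\operatorname{dn}2\eta$ and $c_2=\operatorname{cn}2\eta$.

**Proposition.** *For every $u_0$, the profile*

$$
\theta_m=\pi m+\Theta_m,\qquad\Theta_m=\operatorname{am}(u_m+\eta)+\operatorname{am}(u_m-\eta),\qquad u_m=\eta m+u_0,
$$

*solves (4), provided that*

$$
\frac c\Delta=\frac{2d_1d_2}{d_1^2+d_2^2},\qquad\frac b\Delta=\frac{c_2(d_1^2-d_2)}{d_1^2+d_2^2}.\tag{13}
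$$

*Proof.* In terms of $\Theta$, Eq. (4) becomes

$$
c\cos\Theta_m(\sin\Theta_{m+1}+\sin\Theta_{m-1})=\sin\Theta_m\left[\Delta(\cos\Theta_{m+1}+\cos\Theta_{m-1})-2b\right].
$$

The addition formulas [13] give

$$
e^{i\operatorname{am}(u+v)}+e^{i\operatorname{am}(u-v)}=\frac{2\operatorname{cn}v}{\operatorname{cn}u-i\operatorname{dn}v\operatorname{sn}u}.
$$

With $C=\operatorname{cn}u_m$ and $Y=\operatorname{sn}u_m$, it follows that

$$
e^{i\Theta_m}=\frac{C+id_1Y}{C-id_1Y},\qquad e^{i\Theta_{m+1}}+e^{i\Theta_{m-1}}=2c_2\frac{C+iY}{C-id_2Y}.
$$

After clearing denominators and removing the common factor $CY$, it suffices that

$$
cc_2(1+d_2)(C^2-d_1^2Y^2)=2d_1\left[(\Delta c_2-b)C^2-d_2(\Delta c_2+bd_2)Y^2\right].
$$

The coefficients of $C^2$ and $Y^2$ agree by (13). ∎

At $k=1$ this is a localized spin-flip stripe,

$$
\tan\frac{\Theta_m}2=\frac{\sinh(\eta m+u_0)}{\cosh\eta},\qquad\frac h{4J_zS}=\frac{\sinh^2\eta}{\cosh^2\eta+\cosh^22\eta}.
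$$

Its background is polarized against the field. When $\eta$ equals the quarter period, one obtains a continuous family of two-sublattice states on the line (12). These correspond to the instanton-like backgrounds of Ref. [1].

### D. Doubly incommensurate textures

We now set $h=0$ and allow three positive exchange constants $J_1,J_2,J_3$, one for each spin axis. Unbarred Jacobi functions have modulus $k$. Barred ones have modulus $\bar k=\sqrt{1-k^2}$. The quarter periods are $K$ and $\bar K$.

**Theorem 4.** *Let $u=\eta m+u_0$ and $v=\xi l+v_0$. For all $u_0,v_0$, the texture*

$$
\mathbf n=\left(\operatorname{sn}u\;\overline{\operatorname{dn}}\,v,\ \ \operatorname{cn}u\;\overline{\operatorname{cn}}\,v,\ \ \operatorname{dn}u\;\overline{\operatorname{sn}}\,v\right)\tag{14}
$$

*is an exact static configuration of the lattice model if*

$$
J_1:J_2:J_3=\overline{\operatorname{cn}}\,\xi\ :\ \operatorname{dn}\eta\;\overline{\operatorname{dn}}\,\xi\ :\ \operatorname{cn}\eta .\tag{15}
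$$

*Suppose the couplings are not all equal, and label the axes so that $J_2\ge J_1,J_3$. Then, for every $0<k<1$, Eq. (15) has a unique solution with $0<\eta<K$ and $0<\xi<\bar K$. The map $(u,v)\mapsto\mathbf n$ has topological charge of magnitude 2 per cell $4K\times4\bar K$, and its charge density does not change sign.*

*Proof.* The relation $k^2+\bar k^2=1$ gives $|\mathbf n|=1$. The addition formulas [13] give

$$
f(u+\eta)+f(u-\eta)=\frac{2\gamma_f\,f(u)}{1-k^2\operatorname{sn}^2u\operatorname{sn}^2\eta},
$$

with $\gamma_f=\operatorname{cn}\eta\operatorname{dn}\eta$, $\operatorname{cn}\eta$ and $\operatorname{dn}\eta$ for $f=\operatorname{sn}$, $\operatorname{cn}$ and $\operatorname{dn}$, respectively. The denominator is the same in all three cases.

The four neighbors lie at $(u\pm\eta,v\pm\xi)$, so the sum over them factorizes:

$$
\sum_{\rm neighbors}n_i=\frac{4\Gamma_i\,n_i}{(1-k^2\operatorname{sn}^2u\operatorname{sn}^2\eta)(1-\bar k^2\,\overline{\operatorname{sn}}^2v\;\overline{\operatorname{sn}}^2\xi)} .
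$$

Here

$$
\Gamma_1=\operatorname{cn}\eta\operatorname{dn}\eta\;\overline{\operatorname{dn}}\,\xi,\qquad
\Gamma_2=\operatorname{cn}\eta\;\overline{\operatorname{cn}}\,\xi,\qquad
\Gamma_3=\operatorname{dn}\eta\;\overline{\operatorname{cn}}\,\xi\;\overline{\operatorname{dn}}\,\xi .
$$

Under (15), $J_i\Gamma_i$ is independent of $i$. Each spin is therefore collinear with its local field.

To solve (15), put $\overline{\operatorname{cn}}^2\xi=\nu J_1^2$ and $\operatorname{cn}^2\eta=\nu J_3^2$, with $0<\nu<\nu_*=1/\max(J_1,J_3)^2$. The remaining condition is

$$
(\bar k^2+k^2\nu J_3^2)(k^2+\bar k^2\nu J_1^2)-\nu J_2^2=0 .
$$

This quadratic is positive at $\nu=0$. At $\nu_*$ its first term is at most 1 and $\nu_*J_2^2\ge1$, with both equalities only for equal couplings. Hence it has exactly one root in $(0,\nu_*)$.

Finally, differentiation gives

$$
\partial_u\mathbf n\cdot\partial_v\mathbf n=0,\qquad|\partial_u\mathbf n|^2=|\partial_v\mathbf n|^2=\operatorname{dn}^2u+\overline{\operatorname{dn}}^2v-1 .
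$$

The last expression equals $k^2\operatorname{cn}^2u+\bar k^2\,\overline{\operatorname{cn}}^2v$ and vanishes only at isolated points. The Jacobian thus has one sign. By Legendre's relation, its integral over the cell has magnitude $16(E\bar K+\bar EK-K\bar K)=8\pi$, where $E,\bar E$ are the complete integrals of the second kind. ∎

The map (14) is the classical sphero-conal parametrization of the sphere [13]. Since it is conformal, it is a Belavin–Polyakov solution of the isotropic continuum model. Separable discrete elliptic coordinates also occur in discrete geometry [14]. Theorem 4 shows that the anisotropy cancels the lattice corrections exactly when the periods satisfy (15).

Both signs of the anisotropy in (1) are covered. For easy-axis exchange, $J_1=J_3=J_\perp$ and $J_2=J_z$, and the condition is

$$
\overline{\operatorname{sn}}\,\xi=\operatorname{sn}\eta,\qquad k^2\bar k^2\operatorname{sn}^4\eta=(\Delta^2-1)\operatorname{cn}^2\eta .
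$$

At weak anisotropy the periods scale as $(\Delta^2-1)^{-1/4}$. The phases $u_0,v_0$ are free, so the crystal slides without lattice pinning. Setting $k=1$ in (14) and (15), with axis 1 along $z$, recovers the stripe (8).

## III. Conclusion

Stable coreless stripes exist in the square-lattice antiferromagnet, and they are twisted $\pi$ walls between the two Néel states. Their stability range at zero field is exactly (9). For $1<J_z/J_\perp<3/2$ they survive up to the spin-flop field. They need neither singular boundaries nor motion. The lattice counterparts of the $2\pi$ textures of Ref. [1] have a negative mode at every field. The stripe also extends to the exact crystals (14).

All results concern classical spins, and stability is meant in the energetic sense. The bound $q_0$ at nonzero field is not explicit, and we have not determined the stability of the crystals.

## Appendix A: Second variation

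Write

$$
\delta\mathbf n=f\,\mathbf e_\theta+g\,\mathbf e_\varphi-\tfrac12(f^2+g^2)\mathbf n+\dots
$$

By (4), the local field is $2c\lambda_m\mathbf n$ in units of $J_\perp S^2$. The quadratic part of the energy is therefore

$$
\sum_{\rm sites}c\lambda(f^2+g^2)-\sum_{\rm bonds}\left[cAff'+c\,gg'\pm\sin q\,(z'f'g-zfg')\right],
$$

where the sign is that of $l'-l$.

Expand in the modes $f=f_me^{ipl}$ and $g=-ig_me^{ipl}$. Sites in a row differ by 2 in $l$, so $|p|\le\pi/2$. Summing the two bonds from each site to the next row gives $cF_p$, evaluated on the real parts of the amplitudes, plus the same for their imaginary parts. A negative mode can be cut off on a long finite region. This proves the criterion (6).

## Appendix B: Critical twist

For the profile (8), Eq. (10) gives $A=1$. Put $f=s\alpha$ and $g=s\beta$, and define on each bond

$$
\begin{aligned}
\mathbf P&=\left((\alpha+\alpha')\sin\tfrac p2,\ (\alpha-\alpha')\cos\tfrac p2\right),\\
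\mathbf R&=\left((\beta+\beta')\sin\tfrac p2,\ (\beta-\beta')\cos\tfrac p2\right).
\end{aligned}
$$

Then

$$
T_p=\sum ss'(|\mathbf P|^2+|\mathbf R|^2),\qquad X=\sum ss'(z\alpha\beta'+z'\alpha'\beta).
$$

**Sufficiency.** Let $e^\rho=s/s'$, so that $|\rho|<\kappa$. From $e^\rho=\cosh\kappa+z\sinh\kappa$ and $e^{-\rho}=\cosh\kappa-z'\sinh\kappa$ we obtain

$$
z+z'=\frac{2\sinh\rho}{\sinh\kappa},\qquad z'-z=\frac{2(\cosh\kappa-\cosh\rho)}{\sinh\kappa}.
$$

Subtract from $X$ the vanishing telescopic sum

$$
\frac{\cos p}{\sinh\kappa}\sum(fg-f'g')=\frac{\cos p}{\sinh\kappa}\sum ss'\left(e^\rho\alpha\beta-e^{-\rho}\alpha'\beta'\right).
$$

Expanding in $\alpha\pm\alpha'$ and $\beta\pm\beta'$ gives $X\sin p=\sum ss'G/\sinh\kappa$, with

$$
\begin{aligned}
G={}&\sin p\,\sinh\rho\,(P_1R_1-P_2R_2)-\cos p\,\cosh\rho\,(P_1R_2+P_2R_1)\\
&+(\cosh\kappa-\cosh\rho)(P_1R_2-P_2R_1).
\end{aligned}
$$

Since

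$$
(P_1R_1-P_2R_2)^2+(P_1R_2+P_2R_1)^2=|\mathbf P|^2|\mathbf R|^2,
$$

the first line of $G$ is at most $\cosh\rho\,|\mathbf P||\mathbf R|$ in magnitude. The second is at most $(\cosh\kappa-\cosh\rho)|\mathbf P||\mathbf R|$. Thus $|G|\le\cosh\kappa\,|\mathbf P||\mathbf R|$, and

$$
F_p\ge(1-t\coth\kappa)\,T_p .\tag{B1}
$$

This proves stability for $t\le\tanh\kappa$.

**Necessity.** Take $\beta_m=1$ and $\alpha_m=-pm$. For small $p$, $T_p=2p^2\sum ss'+O(p^4)$. Using (10) and summing by parts,

$$
\begin{aligned}
\sum ss'\left[mz+(m+1)z'\right]
&=\frac1{\sinh\kappa}\sum\left[(m+\tfrac12)(s^2-s'^2)+\tfrac12(z'-z)^2\right]\\
&=\frac1{\sinh\kappa}\sum(1-zz')=\coth\kappa\sum ss' .
\end{aligned}
$$

Hence

$$
F_p=2p^2(1-t\coth\kappa)\sum ss'+O(p^4),
$$

which is negative for small $p\neq0$ when $t>\tanh\kappa$.

## Appendix C: Existence in a field

Let $c<D$. The terms of $w_m$ other than $-css'$ sum to at least $(\Delta-b)(1-zz')$. By (5), they also sum to at least $D|ss'|$. Therefore

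$$
w_m\ge\delta(1-zz')=\tfrac\delta2\left[s^2+s'^2+(z-z')^2\right],\qquad\delta=(1-c/D)(\Delta-b)>0 .\tag{C1}
$$

Replacing $s$ by $|s|$ does not raise the energy, so we may take $0\le\theta_m\le\pi$. By (C1), a finite-energy wall then differs from a step by an $\ell^2$ sequence.

Let $\sigma(c)$ be the infimum of $\mathcal E$ over walls. It is an infimum of affine functions of $c$, so it is concave and locally Lipschitz on $(0,D)$.

**Compactness.** Let $c_j\to c\in(0,D)$, and take walls whose energies exceed $\sigma(c_j)$ by amounts tending to zero. Each bond with $zz'\le0$ costs at least $\delta$, so the number of such bonds is bounded. Along a subsequence they form finitely many clusters of bounded size with diverging separations.

The sign of $z$ is constant between clusters. Some cluster must therefore have $z<0$ on its left and $z>0$ on its right. Shift it near the origin by an even number of rows and take a pointwise limit.

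By Fatou's lemma the limit has energy at most $\sigma(c)$. By (C1) it is a wall, and hence a minimizer. Equality in Fatou's lemma makes the tail energies uniformly small, so (C1) gives convergence in $\ell^2$. This proves existence. It also proves compactness of the minimizers, up to even shifts, as $c$ varies.

**Noncollinearity.** By (4), a solution with $s\ge0$ has either $s>0$ everywhere or $s\equiv0$. The lowest wall with $s\equiv0$ has one reversed bond, of energy $2(\Delta-b)$. On its two central rows $c\lambda=2b$, and on the adjacent rows $c\lambda=2(\Delta-b)$.

Take $f=(y,1,-1,-y)$ on these four rows, with $y=c/[2(\Delta-b)]$. Then

$$
\frac c2Q_\theta=2b-c-\frac{c^2}{2(\Delta-b)} .
$$

This is negative under (11), so that wall is not a minimizer.

**The case $c>D$.** If $s>0$, then $Q_\varphi\ge0$ by (7). Far from the wall, however, $\lambda_m$ alternates between values tending to $2(\Delta\pm b)/c$. Take $g=(\Delta\pm b)^{-1/2}$ on the corresponding rows of a long, distant interval. Each pair of rows contributes, in the limit, $4(1/c-1/D)<0$. This is a contradiction.

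## Appendix D: Stability in a field

For $h>h_{c1}$ we have $D<1$. The last test function of Appendix C, taken at $c=1$, is then a negative mode of the Néel state. Localizing it far from the stripe proves instability.

Now let $D>1$, and consider minimizers with $s\ge0$ for $c$ near 1.

**Step 1: regularity of the minimum energy.** At a minimizer for $c=1$, the operator of $Q_\theta$ is nonnegative. It differs by a compact operator from the operator of two Néel half-lines, which is positive definite because $D>1$. Its kernel is therefore finite-dimensional, and it is coercive on the orthogonal complement.

The energy is real analytic in $c$ and in the $\ell^2$ displacement of the profile. In a small neighborhood of the minimizer, minimize first along the complement of the kernel. The analytic implicit function theorem reduces the remaining problem to $\min_{|y|\le r}\Phi(y,c)$, with $\Phi$ analytic and $y$ finite-dimensional.

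By compactness, finitely many such neighborhoods contain all minimizers for $c$ near 1, up to shifts. Hence

$$
\sigma(c)=\min_j\min_{|y|\le r_j}\Phi_j(y,c).
$$

We use two standard results [15]. The minimum of an analytic function over a compact ball is subanalytic in its parameters. A continuous subanalytic function of one variable has a convergent one-sided expansion in powers with a common fractional denominator.

Thus $\sigma(c)=\sum_{j\ge0}a_j(1-c)^{j/M}$ for some integer $M$ and $c$ just below 1. Lipschitz continuity excludes exponents strictly between 0 and 1. Writing $\sigma_{cc}$ for the second derivative, we conclude that

$$
t^2\,|\sigma_{cc}|\to0\qquad(q\to0).\tag{D1}
$$

**Step 2: the mixed term.** For any minimizer $\theta$ at $c$, the function $\mathcal E(\theta+\tau f,\tilde c)-\sigma(\tilde c)$ is nonnegative and vanishes at $(\tau,\tilde c)=(0,c)$. Its Hessian there has diagonal entries $cQ_\theta(f)$ and $-\sigma_{cc}$, and off-diagonal entry $-X(f,s)$. Therefore

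$$
X(f,s)^2\le|\sigma_{cc}|\,Q_\theta(f).\tag{D2}
$$

At $c=1$ every minimizer has $s>0$. Hence its $\lambda_m$ are positive, and they have positive limiting values. By (7), $Q_\varphi\ge0$. Its zero eigenvalue, with eigenvector $s$, is simple because the recurrence is of second order. It is isolated by the argument of Step 1.

By (4), $\lambda$ depends continuously in the supremum norm on the profile and on $c$. Compactness then gives a constant $\epsilon>0$, uniform over minimizers with $c$ near 1, such that

$$
\lambda_m\ge\epsilon,\qquad\|s\|\ge\epsilon,\qquad Q_\varphi(g)\ge\epsilon\|g_\perp\|^2 .
$$

Here $g_\perp$ is the part of $g$ orthogonal to $s$.

Put $\Lambda=\sum\lambda(f^2+g^2)$. Apply (D2) to the part of $g$ along $s$, and use $|X(f,g_\perp)|\le2\|f\|\|g_\perp\|$ for the rest. This gives, with a uniform constant $C_0$,

$$
|X(f,g)|\le C_0\sqrt{1+|\sigma_{cc}|}\,\sqrt{T_0\Lambda}.\tag{D3}
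$$

**Step 3: all wave numbers.** Minimality and (7) give $T_0\ge0$. Applying this to $(-1)^m(f_m,g_m)$ gives $T_0\le2\Lambda$. For $|p|\le\pi/2$, it follows that

$$
T_p=T_0\cos p+(1-\cos p)\Lambda\ \ge\ \tfrac14T_0+\tfrac14\Lambda\sin^2p\ \ge\ \tfrac12|\sin p|\sqrt{T_0\Lambda}.
$$

Together with (D1) and (D3), this yields

$$
F_p\ge\tfrac12T_p\ge0\tag{D4}
$$

for all sufficiently small $q$, uniformly in $p$ and in the choice of minimizer.

## Appendix E: Local minimum on a cylinder

On the cylinder, $p$ takes finitely many values. We have $T_p\ge(1-\cos p)\Lambda$, with $\lambda_m$ bounded below by a positive constant. Thus (B1) or (D4) makes the Hessian coercive on all modes with $p\ne0$.

Use $\psi=(f,g)$ as normal coordinates about each spin. Split $\psi=\bar\psi+\tilde\psi$, where $\bar\psi$ is the average along each row. The energy is invariant under $l\to l+2$ in these coordinates, so its gradient at $\bar\psi$ is orthogonal to $\tilde\psi$. For small $\|\psi\|$, Taylor's formula gives

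$$
H(\psi)\ge H(\bar\psi)+\text{const}\cdot\|\tilde\psi\|^2,
$$

with a positive constant.

The configuration $\bar\psi$ is a wall with azimuths $ql+\phi_m$. Its energy is (3) with $ss'$ replaced by $ss'\cos(\phi-\phi')\le|ss'|$. This is at least the minimum $\sigma(c)$, which the unperturbed stripe attains. Hence $H(\psi)\ge H(0)$.
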